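\documentclass[pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\qed}{\hfill$\square$}
\begin{document}
\title{Long-Time Activity, Fixed Points and Convergence Times of a Hopfield Model with Random Asymmetric Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze, at all times, the synchronous dynamics of a Hopfield network of $N$ neurons whose synaptic matrix contains a Gaussian antisymmetric part of small strength $k$. The memory loading satisfies $\alpha\le ck^2/\ln(1/k)$, and all results are proved. At fixed $\alpha$ and $k$ the network never comes to rest, but its activity tells whether it has retrieved a memory. Every state that is not close to a stored pattern flips a fraction at least $e^{-(1+\delta)/4k^2}$ of its neurons in the next step. During retrieval this fraction falls to order $e^{-(1-\delta)/2k^2}$ or less and stays there. Here $\delta>0$ can be taken arbitrarily small as $k\to0$. For $k^2=b/\ln N$, which allows of order $N/(\ln N\ln\ln N)$ patterns, we find two sharp thresholds. Spurious fixed points disappear at $b=1/4$ and retrieval fixed points at $b=1$. For $1/4<b<1/2$ a network with $p$ patterns has exactly $2p$ fixed points, one at bounded distance from each pattern and from each reversed pattern. We also obtain the convergence time exactly. For sufficiently large initial overlap $m_0$ it is $\lceil\log_2[(2-m_0^2)/(1-b)]\rceil$ for a memory. For a mixture of three memories it is the same expression with $4b$ in place of $b$.
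\end{abstract}
\maketitle

\section{Introduction}
The Hopfield model \cite{hop} stores random binary patterns in a symmetric Hebbian matrix. Along with the memories it acquires spurious fixed points: mixtures of a few patterns \cite{ags,gayrard} and, at extensive loading, exponentially many glassy states \cite{gardner}. A network that has come to rest therefore gives no sign of whether it has recalled anything.

Parisi \cite{parisi} proposed that asymmetric synapses could supply such a sign, by leaving retrieval states stationary while making the other states time dependent. Mean-field calculations support the view that asymmetry harms glassy states more than memories \cite{hgs,cs}, although the average number of fixed points stays exponentially large under asymmetric dilution \cite{ta}. For an added Gaussian antisymmetric matrix, Singh, Chengxiang and Dasgupta \cite{scd} evaluated the average number of fixed points by a saddle-point method. They found that it decreases exponentially with the asymmetry and vanishes beyond a load-dependent strength. Simulations of the sequential dynamics showed that asymmetry delays spurious convergence more than retrieval \cite{cds}.

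The synchronous dynamics of this model was treated by Singh \cite{singh}. Using the generating functional of Ref.~\cite{gdm}, he obtained the order parameters at the first two time steps. His simulations with 500 neurons showed that these steps can be a poor guide to later times. They also showed that the spurious convergence time grows faster with the asymmetry than the retrieval time, which he proposed as a means of telling the two outcomes apart.

Dynamical mean-field equations are now available at any finite time for many associative memories \cite{coolen,clark}, including nonreciprocal ones \cite{adm}. They take $N\to\infty$ at fixed time and fixed initial overlap. Thus they do not decide whether a finite network stops, nor what it does from every initial state. Recent counts of fixed points in partially symmetric networks concern analog neurons without stored patterns and use the replica method \cite{ttk}. The rigorous theory of error correction and convergence time \cite{mprv,newman,kp,burshtein} deals with the symmetric model. We know of no proof that asymmetry separates the memories from all spurious states.

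In this paper we give such a proof for small asymmetry and loading. At extensive loading Parisi's criterion fails in its literal form, because the memories also keep moving. We show that it holds once ``stationary'' is replaced by ``fewer than a stated number of flips per step''. When the asymmetry is of order $1/\sqrt{\ln N}$ the literal criterion holds, and we find the exact range of asymmetry in which it does. In this regime we also follow the dynamics up to its last step. This gives formulas for the two convergence times that were studied numerically in Ref.~\cite{singh}.

Section~\ref{method} defines the model and derives a bound on nearly stationary states. Section~\ref{results} contains the results, and Section~\ref{summary} discusses their scope. The remaining proofs are in Appendices~\ref{appA}, \ref{appB} and \ref{appC}.

\section{Counting of Nearly Stationary States}
\label{method}
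The patterns $\xi^1,\ldots,\xi^p$ are the columns of an $N\times p$ matrix $\Xi$ of independent unbiased signs. Its rows are denoted by $\xi_i$, and $\alpha=p/N$. The matrix $A$ is antisymmetric and independent of $\Xi$. Its entries above the diagonal are independent centered Gaussians of variance $1/N$. As in Ref.~\cite{singh}, the synaptic matrix and the dynamics are
\begin{equation}
J=\frac1N\,\Xi\Xi^{T}-\alpha I+kA,\qquad \sigma^{t+1}=\sgn(J\sigma^t).
\end{equation}
Note that $J_{ii}=0$. In terms of the overlaps $m(\sigma)=\Xi^T\sigma/N$, the local field is
\begin{equation}
h(\sigma)=J\sigma=\Xi\, m(\sigma)-\alpha\sigma+kA\sigma .
\label{field}
\end{equation}
Almost surely no local field vanishes. Let $d$ be the Hamming distance and let $U(\sigma)$ be the number of sites with $\sigma_ih_i(\sigma)<0$. The \emph{activity} at time $t$ is
\begin{equation}
n_t=U(\sigma^t)=d(\sigma^{t+1},\sigma^t),
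\end{equation}
so the correlation between consecutive configurations is $1-2n_t/N$. The convergence time $\tau$ is the first $t$ with $n_t=0$.

We assume throughout that $k$ is small and that
\begin{equation}
\alpha\le c\,k^2/\ln(1/k),
\label{H}
\end{equation}
where $c$ is an absolute constant fixed in Lemma~\ref{count}. The letter $C$ denotes absolute constants that may change from line to line. We write $\Phi$ for the standard normal distribution function, and ``whp'' means with probability tending to one as $N\to\infty$.

We use two standard facts (Theorems 4.6.1 and 4.4.5 of Ref.~\cite{versh}). Each holds with probability at least $1-2e^{-s^2}$. The singular values of an $n\times p$ matrix of independent signs lie within $C(\sqrt p+s)$ of $\sqrt n$. An $n\times n$ matrix whose entries are independent standard Gaussians or zeros has norm at most $C(\sqrt n+s)$. Consequently the event
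\begin{equation}
\mathcal A=\left\{\|\Xi^T\Xi/N-I\|\le Ck,\ \ \|A\|\le C\right\}
\end{equation}
has probability at least $1-4e^{-k^2N}$. On $\mathcal A$ we have $\|\Xi\|^2\le 2N$, and $|m(\sigma)|^2\le1+Ck\le2$ for all $\sigma$.

The antisymmetry enters through the following lemma. The rank-one structure that it uses underlies earlier counts of fixed points in spin glasses \cite{gry,adlo}.

\begin{lemma}\label{shift}
Fix $\sigma$ and put $Y_i=\sigma_i(A\sigma)_i$. For any set $S$ of sites, any real numbers $a_i$ and any $0\le\lambda\le1$,
\begin{equation}
\Prob\left(a_i+kY_i\ge0\ \text{ for all } i\in S\right)\le6\sqrt N\,e^{N\lambda^2/2}\prod_{i\in S}\Phi\!\left(\frac{a_i}{k}-\lambda\right).
\end{equation}
\end{lemma}
\emph{Proof.} The $Y_i$ are Gaussian with covariance $\delta_{ij}-1/N$. Let $W$ be an independent centered Gaussian of variance $1/N$. Then the variables $Y_i+W$ are independent standard Gaussians. The event in question, together with $W\ge\lambda$, implies $Y_i+W\ge\lambda-a_i/k$ on $S$. Divide by $\Prob(W\ge\lambda)=\Phi(-\lambda\sqrt N)$ and use $\Phi(-x)\ge e^{-x^2/2}/[\sqrt{2\pi}(1+x)]$. \qed

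Next we associate a susceptibility with every vector $m$ with $|m|^2\le2$. Let $K=\{\mu:|m_\mu|>k^4\}$, so that $|K|\le2k^{-8}$. Let $w$ and $u$ be the restrictions of $m$ to $K$ and to its complement. Put $r=|u|^2$ and $v=k^2+r\le3$. With a vector $\xi$ of unbiased signs and an independent standard Gaussian $z$, define
\begin{equation}
G(s)=2\,\Prob\left(\xi\cdot w+\sqrt v\,z\le s\right)-1,\qquad
\chi(m)=G'(0)=\sqrt{\frac{2}{\pi v}}\;\E\, e^{-(\xi\cdot w)^2/2v}.
\end{equation}
The function $G$ is odd and increasing, and $|G'''|\le\sqrt{2/\pi}\,v^{-3/2}$. Hence
\begin{equation}
G(s)\le\chi s+\frac{|s|^3}{7v^{3/2}} .
\label{taylor}
\end{equation}
For every $x>0$ we also have
\begin{equation}
\chi\ge\frac{2}{\sqrt{6\pi}}\,\Prob(|\xi\cdot w|\le x)\,e^{-x^2/2v}.
\label{chilow}
\end{equation}
Taking $x=2$ and using Chebyshev's inequality gives $\chi\ge(6\pi)^{-1/2}e^{-2/v}$. We set $\chi_0=(6\pi)^{-1/2}e^{-12}$, so that $\chi<\chi_0$ implies $v<1/6$.

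\begin{lemma}\label{lind}
Let $\epsilon\in\{0,1\}$. Let $y^\mu$, $\mu\notin K$, be independent signs with means $\epsilon u_\mu$, independent of $\xi$. Then for all real $s$,
\begin{equation}
2\,\E\,\Phi\!\left(\frac{\xi\cdot w+y\cdot u+s}{k}\right)\le1+G(s+\epsilon r)+Ck^{-4}\sum_\mu u_\mu^4 .
\end{equation}
\end{lemma}
\emph{Proof.} Following Lindeberg, replace the variables $u_\mu y^\mu$ one at a time by Gaussians of mean $\epsilon u_\mu^2$ and variance $u_\mu^2$. The means agree. The second and third central moments differ by $O(u_\mu^4)$, and the fourth are $O(u_\mu^4)$. The first four derivatives of $\Phi(\cdot/k)$ are $O(k^{-4})$. After all the replacements the left side equals $1+G(s+\epsilon r)$. \qed

We can now show that a state with few unstable neurons has a small susceptibility.

\begin{lemma}\label{count}
Let $c=\chi_0^2/24$ in Eq.~(\ref{H}) and let $k$ be small enough. For $0<n\le k^4N$ and $0<\chi_*\le\chi_0$, the probability that $\mathcal A$ holds and that some $\sigma$ has $U(\sigma)\le n$ and $\chi(m(\sigma))\ge\chi_*$ is at most
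\begin{equation}
\exp\left\{Ck^{-8}\ln N+n\ln\frac{2e^2N}{n}-\frac15Nk^2\chi_*^2\right\}.
\label{countbound}
\end{equation}
\end{lemma}
\emph{Proof.} We shall sum over states and over sets $B$ of exceptional sites. For $z\ge-1$ and $0<n\le N$,
\begin{equation}
2^N\sum_{|B|\le n}\left(\frac{1+z}{2}\right)^{N-|B|}\le e^{Nz}\sum_{j\le n}\binom Nj(2e)^j\le e^{Nz}\left(\frac{2e^2N}{n}\right)^{n}.
\label{sumB}
\end{equation}

\emph{(i) States with $\chi\ge\chi_0$.} Choose a $k^5$-net inside the set $\{m:|m|^2\le2,\ \chi(m)\ge\chi_0\}$ with at most $k^{-6p}$ points. Suppose that $U(\sigma)\le k^4N$ and $|m(\sigma)-\hat m|\le k^5$ for a net point $\hat m$. On $\mathcal A$, at most $2k^4N$ sites have $|\xi_i\cdot(m-\hat m)|>k^3$. Therefore
\[
\sigma_i\,\xi_i\cdot\hat m+k^3+kY_i\ge0
\]
outside a set $B$ of at most $3k^4N$ sites.

For fixed $\sigma$, $\hat m$ and $B$, apply Lemma~\ref{shift} with $\lambda=k\chi_0$ and average over the independent rows $\xi_i$. By Lemma~\ref{lind} with $\epsilon=0$, each site outside $B$ contributes at most $(1+z)/2$, where
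\[
z=G(k^3-k^2\chi_0)+Ck^4\le-k^2\chi_0^2+Ck^3 .
\]
The last step uses Eq.~(\ref{taylor}) and $\chi(\hat m)\ge\chi_0$. By Eq.~(\ref{sumB}), the total probability is at most
\[
6\sqrt N\exp\left\{N\left[6\alpha\ln(1/k)-\tfrac12k^2\chi_0^2+Ck^3\right]\right\}\le6\sqrt N\,e^{-Nk^2\chi_0^2/5}.
\]

\emph{(ii) States with $\chi_*\le\chi<\chi_0$.} Each overlap takes $N+1$ values and $N^2r$ is an integer. So there are at most $\exp(Ck^{-8}\ln N)$ possible triples $(K,w,r)$. Fix one of them; this fixes $G$ and $\chi$. Fix also $\sigma$ and $B$.

For $\mu\notin K$ the variables $y_i^\mu=\sigma_i\xi_i^\mu$ are independent signs, and $u_\mu=N^{-1}\sum_iy_i^\mu$. We drop the requirement that $w$ be the true overlaps on $K$. It remains to bound the probability that $u$ lies in $\mathcal U=\{\max_\mu|u_\mu|\le k^4,\ |u|^2=r\}$ and that
\[
\sigma_i\,\xi_i\cdot w+y_i\cdot u-\alpha+kY_i\ge0\qquad(i\notin B).
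\]
Apply Lemma~\ref{shift} with $\lambda=k\chi$ and average over the patterns in $K$. What is left is a product over $i\notin B$ of nonnegative increasing functions of $y_i\cdot u$.

Given $u$, the vectors $(u_\mu y_i^\mu)_{i\le N}$ are independent for different $\mu$, and each is a uniformly random permutation of fixed numbers. Such a family is negatively associated \cite{jp}. This implies that the mean of a product of nonnegative increasing functions of disjoint subfamilies is at most the product of their means. Given $u$, the entries of a single $y_i$ are independent with means $u_\mu$, so Lemma~\ref{lind} applies with $\epsilon=1$. Summing over $\sigma$ and $B$ by Eq.~(\ref{sumB}), we obtain the bound
\begin{equation}
6\sqrt N\left(\frac{2e^2N}{n}\right)^{n}e^{N[k^2\chi^2/2+G(r-\alpha-k^2\chi)]}\;\E\left[e^{N\theta\sum_\mu u_\mu^4};\,u\in\mathcal U\right],\qquad\theta=Ck^{-4}.
\label{annealed}
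\end{equation}

The variable $x=\sqrt N u_\mu$ satisfies $\E e^{sx^2/2}\le(1-s)^{-1/2}$ for $0\le s<1$. For $|u_\mu|\le k^4$ we have $e^{\theta x^4/N}\le1+(\theta x^4/N)e^{\theta k^8x^2}$, and $\theta k^8$ is small. So for $0\le s\le1/2$,
\[
\E\left[e^{sx^2/2+\theta x^4/N};\,|u_\mu|\le k^4\right]\le(1-s)^{-1/2}(1+C\theta/N).
\]
The expectation in Eq.~(\ref{annealed}) is therefore at most $e^{C\theta}e^{-sNr/2}(1-s)^{-p/2}$. Put $D=\max(r-\alpha,0)$, choose $s=\min(D/2\alpha,1/2)$, and use $-\ln(1-s)\le s+s^2$. The expectation is then at most $e^{C\theta-NI}$, where $I=D^2/8\alpha$ for $D\le\alpha$ and $I=D/8$ for $D>\alpha$.

By monotonicity of $G$ and Eq.~(\ref{taylor}),
\begin{equation}
\frac{k^2\chi^2}{2}+G(r-\alpha-k^2\chi)-I\le-\frac{k^2\chi^2}{2}+k^3\chi^3+\left[\chi D+\frac{D^3}{7v^{3/2}}-I\right].
\label{exponent}
\end{equation}
If $D>\alpha$, then $D\le v<1/6$, and the bracket is at most $D(\chi_0+\sqrt v/7-1/8)\le0$. If $0<D\le\alpha$, then $v\ge\alpha$, and the bracket is at most $\chi D-D^2/16\alpha\le4\alpha\chi^2$. If $D=0$ it vanishes. So by Eq.~(\ref{H}) the right side of Eq.~(\ref{exponent}) is at most $-k^2\chi^2/4$. Summing over $(K,w,r)$ and adding part (i) gives Eq.~(\ref{countbound}). \qed

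\section{Results}
\label{results}
Fix $\delta\in(0,1)$. From now on $k\le k_0(\delta)$ for a sufficiently small $k_0(\delta)$, and Eq.~(\ref{H}) holds. Define
\begin{equation}
n_{\rm a}=Ne^{-(1+\delta)/k^2},\qquad n_{\rm s}=Ne^{-(1+\delta)/4k^2}.
\end{equation}
The first result concerns all $2^N$ states at once, and hence all initial conditions and all times. It is proved in Appendix~\ref{appA}.

\begin{theorem}\label{T1}
(a) With probability at least $1-\exp(Ck^{-8}\ln N-n_{\rm a})$, every state has $U(\sigma)>n_{\rm a}$.

(b) With probability at least $1-\exp(Ck^{-8}\ln N-n_{\rm s})$, every state with $U(\sigma)\le n_{\rm s}$ lies within distance $Ck^2N$ of one of the states $\pm\xi^\mu$.
\end{theorem}

We take the limit $N\to\infty$ in two regimes:
\begin{itemize}
\item[(E)] $k$ is fixed, so that the loading may be extensive;
\item[(L)] $k^2=b/\ln N$ with $b>0$ fixed. Then Eq.~(\ref{H}) allows any $p\le cbN/(\ln N\ln\ln N)$, and it implies $\alpha\ln N\to0$.
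\end{itemize}
We compare two target states, labeled by $\ell=1$ and $\ell=3$ (the latter for $p\ge3$):
\begin{equation}
\zeta=\sgn(\xi^1+\cdots+\xi^\ell).
\end{equation}
These are a memory and a mixture of three memories. The overlap of $\zeta$ with each of its $\ell$ patterns tends to $\gamma$, where $\gamma=1$ for $\ell=1$ and $\gamma=1/2$ for $\ell=3$. As in Ref.~\cite{singh}, the \emph{cue} with overlap $m_0=1-2g>0$ is obtained by reversing the first $\lfloor gN\rfloor$ entries of $\zeta$. The next theorem is proved in Appendix~\ref{appB}.

\begin{theorem}\label{T2}
There are constants $\rho\in(0,1/8]$ and $C_\delta$, depending only on $\delta$, such that whp the following holds in either regime.

(a) For every $\mu$ and every initial state with $d(\sigma^0,\pm\xi^\mu)\le\rho N$, the trajectory stays in this ball, and
\begin{equation}
d(\sigma^t,\pm\xi^\mu)\le Ne^{-(1-\delta)/2k^2}+C_\delta k^2\ln N\qquad\text{for all }t\ge1/k^2.
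\label{close}
\end{equation}

(b) For $\ell=1$ or $3$, the trajectory from the cue with a given overlap $m_0\ge C_\delta k$ satisfies $d(\sigma^t,\zeta)\le\rho N$ for all $t\ge1$.
\end{theorem}

For $\delta<1/3$ the distance in Eq.~(\ref{close}) is much smaller than $n_{\rm s}$. This gives a test for retrieval at extensive loading that requires no knowledge of the patterns.

\begin{corollary}\label{C1}
In regime (E), with $\delta<1/3$, whp the network has no fixed point, and every trajectory is of exactly one of two kinds.
\begin{itemize}
\item[(i)] It never comes within distance $\rho N$ of any $\pm\xi^\mu$, and $n_t>n_{\rm s}$ for all $t$.
\item[(ii)] It retrieves a pattern. That is, for all large $t$ it obeys Eq.~(\ref{close}) for one of the $\pm\xi^\mu$, and
\[
Ne^{-(1+\delta)/k^2}<n_t\le4Ne^{-(1-\delta)/2k^2}<n_{\rm s}.
\]
\end{itemize}
In particular, a single step with $n_t\le n_{\rm s}$ certifies retrieval.
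\end{corollary}
\emph{Proof.} The lower bound on $n_t$ is Theorem~\ref{T1}(a). If a trajectory enters one of the balls, Theorem~\ref{T2}(a) and the triangle inequality give (ii). If it does not, Theorem~\ref{T1}(b) gives (i), because $Ck^2\le\rho$. \qed

In regime (L) we have $n_{\rm a}=N^{1-(1+\delta)/b}$ and $n_{\rm s}=N^{1-(1+\delta)/4b}$. Fixed points can now exist, and they can be classified.

\begin{theorem}\label{T3}
In regime (L) the following holds whp.
\begin{itemize}
\item[(a)] If $b<1/4$ and $p\ge3$, there is a spurious fixed point within distance $o(N)$ of the mixture $\sgn(\xi^1+\xi^2+\xi^3)$.
\item[(b)] If $1/4<b<1/2$, there are exactly $2p$ fixed points. For constants $d_0$ and $\rho$ depending only on $b$, one of them lies within distance $d_0$ of each $\pm\xi^\mu$. It attracts every state within distance $\rho N$ of $\pm\xi^\mu$.
\item[(c)] If $1/2\le b<1$, every fixed point lies within distance $N^{1-1/2b+o(1)}$ of some $\pm\xi^\mu$, and there is such a fixed point near $\xi^1$.
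\item[(d)] If $b>1$, there is no fixed point.
\end{itemize}
\end{theorem}

Part (b) is Parisi's criterion in its literal form: the network can come to rest at every memory and nowhere else. The thresholds in (a) and (d) also show that the constants $1/4$ and $1$ in the exponents of Theorem~\ref{T1} cannot be lowered in a statement uniform in $k$ and $N$. Synchronous and sequential updating have the same fixed points, so the statements on their number and position apply to both.

Finally we determine the activity at every step until the network stops. Put
\begin{equation}
\beta=b/\gamma^2,\qquad e_t=\frac{1-2^{-t}(2-m_0^2)}{\beta}\qquad(t\ge1).
\end{equation}
Thus $\beta=b$ for a memory and $\beta=4b$ for a mixture.

\begin{theorem}\label{T4}
In regime (L), start from the cue with fixed overlap $m_0\in(0,1)$, with $\ell=1$ or $3$.

(a) Suppose that $\beta<m_0^2$ and that no $e_t$ equals $1$. Then whp $n_t=N^{1-e_t+o(1)}$ for all $t\ge1$ with $e_t<1$. The network stops, at distance at most $N^{1-1/2\beta+o(1)}$ from $\zeta$, at the time
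\begin{equation}
\tau=\left\lceil\log_2\frac{2-m_0^2}{1-\beta}\right\rceil .
\label{tau}
\end{equation}

(b) If $\beta>1$, then whp the network stays within distance $\rho N$ of $\zeta$ for all $t\ge1$ and never stops.
\end{theorem}

The proof is in Appendix~\ref{appC}, and its mechanism is simple. If a fraction $\nu$ of the neurons flips, the fields change by about $\sqrt\nu$. The density of fields near zero is about $N^{-1/2\beta}$. So a fraction $N^{-1/2\beta}\sqrt\nu$ flips next, and the process ends if this drops below $1/N$. A square-root law of this kind appears in the diluted model of Derrida, Gardner and Zippelius \cite{dgz}. In the present, fully connected, model the main work is to control the feedback down to single neurons.

Equation~(\ref{tau}) makes precise, in regime (L), the observation of Refs.~\cite{cds,singh} that asymmetry delays spurious convergence more than retrieval. The time $\tau_s$ to reach a mixture at asymmetry $k$ equals the time $\tau_r$ to reach a memory at asymmetry $2k$. For example, at $m_0=0.99$ and $b=0.24$ the formula gives $\tau_r=1$ and $\tau_s=5$. Table~\ref{tab} collects the results.

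\begin{table}[htb]
\caption{Fixed points and convergence times for $k^2=b/\ln N$ and $p\ge3$. The finite times are given by Eq.~(\ref{tau}), under the conditions of Theorem~\ref{T4}(a).}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
asymmetry & fixed points & $\tau_r$ & $\tau_s$\\ \hline
$0<b<1/4$ & retrieval and spurious & finite & finite\\
$1/4<b<1/2$ & exactly $2p$, all retrieval & finite & $\infty$\\
$1/2\le b<1$ & retrieval only & finite & $\infty$\\
$b>1$ & none & $\infty$ & $\infty$\\ \hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

\section{Summary and Discussions}
\label{summary}
We have shown that a random antisymmetric part in the synaptic matrix allows a Hopfield network to recognize successful retrieval. At small extensive loading, a gap in activity separates retrieval from all other behavior, for every initial state and for unlimited times. For $k^2=b/\ln N$ we have located the disappearance of spurious and of retrieval fixed points and calculated the convergence times. The factor four between the two thresholds has a simple origin. The smallest Hebbian field is $1$ in a memory and $1/2$ in a mixture of three, and Appendix~\ref{appA} shows that no other nearly stationary state does better than this mixture.

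The asymmetry does not remove the spurious \emph{attractors}. By Theorem~\ref{T2}(b) a trajectory can stay near a mixture forever. What it cannot do there, in regime (E) or for $b>1/4$, is become as quiet as a memory.

Several questions remain open. Our constants $c$ and $k_0$ are very small, and the theorems do not cover the values $\alpha=0.1$, $k\le0.2$ simulated in Ref.~\cite{singh}. We do not know whether the logarithm in Eq.~(\ref{H}) is necessary. In regime (E) the long-time activity during retrieval is only placed between about $Ne^{-1/k^2}$ and $Ne^{-1/2k^2}$; Theorem~\ref{T4} suggests that the smaller value is the right one. Finally, we expect Eq.~(\ref{tau}) to hold for all $m_0\in(0,1)$ when $\beta<1$, but our proof needs $m_0^2>\beta$.

\appendix
\section{Lower Bounds on the Activity}
\label{appA}
Here we prove Theorem~\ref{T1}. Take $\gamma=1$ for part (a) and $\gamma=1/2$ for part (b), and apply Lemma~\ref{count} with
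\[
n=Ne^{-(1+\delta)\gamma^2/k^2},\qquad\chi_*=e^{-(1+\delta/2)\gamma^2/2k^2}.
\]
We have $n\ln(2e^2N/n)\le n(3+2/k^2)$ and $N\chi_*^2=ne^{\delta\gamma^2/2k^2}$. For small $k$ the bound (\ref{countbound}) is therefore at most $\exp(Ck^{-8}\ln N-n)$. The probability that $\mathcal A$ fails is smaller. So we may assume that $\mathcal A$ holds and that
\begin{equation}
U(\sigma)\le n\quad\Longrightarrow\quad\chi(m(\sigma))<\chi_* .
\label{impl}
\end{equation}

\subsection{All states}
Since $|w|^2\le1+Ck$, Markov's inequality gives $\Prob[(\xi\cdot w)^2\le1+\delta/4]\ge\delta/10$. By Eq.~(\ref{chilow}) and $v\ge k^2$, every state has
\[
\chi\ge\frac{\delta}{5\sqrt{6\pi}}\,e^{-(1+\delta/4)/2k^2}\ge\chi_* .
\]
Together with Eq.~(\ref{impl}) this proves part (a).

\subsection{States away from the patterns}
Put $x_0=1/2+\delta/16$, so that $x_0^2\le(1+\delta/3)/4$. Let $F(x)=2x$ for $|x|\le1/2$ and $F(x)=\sgn\,x$ otherwise. For $\mu\in K$ define $\bar w_\mu=\E[\xi^\mu F(\xi\cdot w)]$.

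We use Hoeffding's inequality and a union bound over the possible pairs $(K,w)$. For all of them, the averages over $i$ of $\xi_i^\mu F(\xi_i\cdot w)$, $\mu\in K$, and of the indicator of $|\xi_i\cdot w|\le x_0$ are within $k^5$ of their expectations. This fails with probability at most $\exp(Ck^{-8}\ln N-Nk^{10}/2)$, which can be absorbed in the stated bound.

Now let $U(\sigma)\le n_{\rm s}$. By Eq.~(\ref{impl}), $\chi<e^{-(1+\delta/2)/8k^2}$. Equation~(\ref{chilow}) with $x=2$ and with $x=x_0$ gives
\begin{equation}
r\le Ck^2,\qquad\Prob(|\xi\cdot w|\le x_0)\le Ce^{-\delta/48k^2}\le k^2 .
\label{gap}
\end{equation}
By Eq.~(\ref{field}), $h(\sigma)=\Xi w+e$ with $|e|^2\le Ck^2N$. Consider a site that is stable and has $|\xi_i\cdot w|>x_0$ and $|e_i|\le1/2$. There $\sigma_i=F(\xi_i\cdot w)$. All but $Ck^2N$ sites are of this type, so $|\sigma-F(\Xi w)|^2\le Ck^2N$. Taking overlaps with the patterns in $K$, we find
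\begin{equation}
|w-\bar w|\le Ck+k^5\sqrt{|K|}\le Ck .
\label{selfcons}
\end{equation}

Call $\mu\in K$ small if $|w_\mu|\le x_0$, and large otherwise. With $X=\xi\cdot w-\xi^\mu w_\mu$,
\[
|\bar w_\mu|=\tfrac12\left|\E[F(X+w_\mu)-F(X-w_\mu)]\right|\le2|w_\mu|\,\Prob\left(|X|<\tfrac12+|w_\mu|\right).
\]
If $\mu$ is small and $|X|<1/2+|w_\mu|$, one of the two values of $\xi^\mu$ makes $|\xi\cdot w|\le x_0$. By Eq.~(\ref{gap}), $|\bar w_\mu|\le4k^2|w_\mu|$. Equation~(\ref{selfcons}) then shows that the small coordinates of $w$ have total norm at most $Ck$.

For $\mu\ne\nu$ we have $|\bar w_\mu|+|\bar w_\nu|\le\E|\xi^\mu\pm\xi^\nu|=1$. By Eq.~(\ref{selfcons}) there is thus at most one large coordinate. If there were none, then $|w|\le Ck$, which contradicts Eq.~(\ref{gap}). So there is exactly one, say $\mu$, and $h(\sigma)=w_\mu\xi^\mu+e'$ with $|w_\mu|>1/2$ and $|e'|^2\le Ck^2N$. It follows that $\sigma_i=\sgn(w_\mu)\xi_i^\mu$ at all but $Ck^2N$ sites. This proves part (b). \qed

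\section{Dynamics Near a Target State}
\label{appB}
\subsection{Proof of Theorem \ref{T2}}
We use a contraction argument of the type introduced by Koml\'os and Paturi \cite{kp}. Put $x=\delta/16$. Apply the singular value bound, with $s^2=2\rho N\ln(e/\rho)$, to every set of $\lfloor\rho N\rfloor$ rows of $\Xi$. Then whp all submatrices of $J$ with row set $S'$ and column set $S$ of size at most $\rho N$ satisfy
\begin{equation}
\|J_{S'S}\|\le C\left[k+\rho\ln(e/\rho)\right]\le x/3 .
\end{equation}
The last inequality fixes $\rho$.

For any state $\zeta$ let $B(\zeta)=\{i:\zeta_ih_i(\zeta)\le x\}$. We claim that
\begin{equation}
d(\sigma^{t+1},\zeta)\le|B(\zeta)|+\tfrac12d(\sigma^t,\zeta)\qquad\text{whenever }d(\sigma^t,\zeta)\le\rho N .
\label{contract}
\end{equation}
Let $S$ be the set on which $\sigma^t\ne\zeta$. The case $S=\emptyset$ is clear. A site $i\notin B(\zeta)$ with $\sigma_i^{t+1}\ne\zeta_i$ has $|[J(\sigma^t-\zeta)]_i|\ge x$. If there were a set $S'$ of $\lfloor|S|/2\rfloor+1$ such sites, we would have $x^2|S|/2<4|S|\,\|J_{S'S}\|^2\le4x^2|S|/9$. This is impossible, and Eq.~(\ref{contract}) follows.

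Next we bound $|B(\xi^\mu)|$. With $y_i^\nu=\xi_i^\mu\xi_i^\nu$ and $u_\nu=N^{-1}\sum_iy_i^\nu$ for $\nu\ne\mu$,
\begin{equation}
\xi_i^\mu h_i(\xi^\mu)=1+y_i\cdot u-\alpha+kY_i .
\label{stab}
\end{equation}
Fix a set $S$ of $n\le k^4N/2$ sites. Dropping a sum of squares, we have
\[
\sum_{i\in S}y_i\cdot u\ge V,\qquad V=\frac1N\sum_{\nu\ne\mu}\Big(\sum_{i\in S}y_i^\nu\Big)\Big(\sum_{j\notin S}y_j^\nu\Big).
\]
For $0\le\theta\le k^{-2}$, averaging first over the sites outside $S$ gives $\E e^{-\theta V}\le(1-\theta^2n/N)^{-p/2}\le e^{\theta^2n\alpha}$. The sum $\sum_{i\in S}Y_i$ is Gaussian with variance at most $n$. Chernoff's bound with $\theta=(1-x-\alpha)/k^2$ yields
\[
\Prob\left[S\subset B(\xi^\mu)\right]\le e^{-n\theta^2(k^2/2-\alpha)}\le\exp\left\{-n\left[1+\frac{1-\delta/4}{2k^2}\right]\right\}.
\]
Take $n=\lceil Ne^{-(1-\delta/2)/2k^2}+16\delta^{-1}k^2\ln N\rceil$. There are at most $(eN/n)^n$ sets $S$, so
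\[
\Prob\left[|B(\xi^\mu)|\ge n\right]\le e^{-n\delta/8k^2}\le N^{-2}.
\]
Thus whp $|B(\xi^\mu)|\le n-1\le\rho N/2$ for all $\mu$. By Eq.~(\ref{contract}) the balls are invariant, and $d(\sigma^t,\pm\xi^\mu)\le2(n-1)+2^{-t}N$. This implies Eq.~(\ref{close}).

For part (b), the cue is independent of the patterns with $\mu>\ell$. The sum of its squared overlaps with them exceeds $k^2$ with probability at most $2^{p/2}e^{-Nk^2/4}\to0$. Hence whp
\[
h(\sigma^0)=m_0\gamma(\xi^1+\cdots+\xi^\ell)+e,\qquad|e|^2\le Ck^2N .
\]
So at most $Ck^2N/m_0^2$ sites have $\zeta_ih_i(\sigma^0)\le m_0\gamma/2$, and $d(\sigma^1,\zeta)\le\rho N$ if $m_0\ge C_\delta k$. The same estimate with $m_0=1$ gives $|B(\zeta)|\le Ck^2N\le\rho N/2$. Equation~(\ref{contract}) completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}
Part (d) is Theorem~\ref{T1}(a) with $\delta<b-1$. For $b>1/4$, Theorem~\ref{T1}(b) with $\delta<4b-1$ places every fixed point in one of the balls of Theorem~\ref{T2}(a). The fixed point then obeys Eq.~(\ref{close}), and $\delta$ is arbitrary. This gives the first claim of (c). Part (a) and the second claim of (c) follow from Theorem~\ref{T4}(a), with a suitable $m_0$ close to one.

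For part (b) take also $\delta<1-2b$. Equation~(\ref{close}) then bounds the distance by a constant $d_0$. Write $L=\ln N$. By Hoeffding's inequality and the Gaussian tail bound, the event
\begin{equation}
\mathcal M=\Big\{\max_{i,j}|J_{ij}|\le L/(4\sqrt N)\Big\}
\end{equation}
fails with a probability smaller than any power of $N$. Call a site $i$ marginal for $\mu$ if $|h_i(\xi^\mu)|\le L^2/\sqrt N$.

In Eq.~(\ref{stab}), $y_i\cdot u-\alpha+1/N$ is $1/N$ times a sum of $(p-1)(N-1)$ independent signs. It exceeds $\eta$ in modulus with probability at most $2e^{-\eta^2/2\alpha}$. Since $\alpha L\to0$, whp it is $o(1)$ uniformly in $i$ and $\mu$. Condition on such patterns. The density of $(Y_i,Y_j)$ at $(y,y')$ is at most $Ce^{-(y^2+y'^2)/2}$. So two given sites are both marginal for $\mu$ with probability at most $N^{-1-1/b+o(1)}$. The sum over $i$, $j$ and $\mu$ is $N^{2-1/b+o(1)}\to0$. Hence whp each pattern has at most one marginal site.

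On $\mathcal M$, a state within distance $d_0$ of $\xi^\mu$ has fields within $d_0L/(2\sqrt N)$ of $h(\xi^\mu)$. Therefore, for $t\ge1/k^2+1$, every trajectory in the ball agrees with $\sgn\,h(\xi^\mu)$ at all nonmarginal sites. Since $J_{ii}=0$, these sites determine the marginal neuron, if there is one, at the next step. All trajectories in the ball thus reach the same state and stay there. The same holds for $-\xi^\mu$ by symmetry. The $2p$ fixed points are distinct because the patterns are nearly orthogonal on $\mathcal A$. \qed

\section{Calculation of the Convergence Times}
\label{appC}
Here we prove Theorem~\ref{T4}. Part (b) follows from Theorems~\ref{T1} and \ref{T2}(b). For $\ell=1$ there is no fixed point at all. For $\ell=3$ the trajectory stays at distance at least $N/8-o(N)$ from every $\pm\xi^\mu$, and there is no fixed point that far from the patterns.

For part (a) we use the cavity method \cite{mpv}, which is exact here because no field is very close to zero. Put $\omega=L/\sqrt N$, $f_0=m_0^2/2\beta$, and $f_t=1/2\beta$ for $t\ge1$. Then
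\[
f_t>1/2,\qquad e_1=f_0,\qquad e_t=f_t+e_{t-1}/2\quad(t\ge2).
\]
We call a trajectory \emph{$x$-robust up to $t$} if all its fields at times $0,\ldots,t$ exceed $x$ in modulus. We prove by induction on $t\ge0$, up to the first $t\ge1$ with $e_t>1$, that whp:
\begin{itemize}
\item[(P1)] the trajectory is $\omega$-robust up to $t$;
\item[(P2)] $d(\sigma^{t+1},\zeta)\le N^{1-f_t+o(1)}$, with equality if $t=0$ and $f_0<1$;
\item[(P3)] for $t\ge1$, $n_t=N^{1-e_t+o(1)}$ if $e_t<1$, and $n_t=0$ if $e_t>1$.
\end{itemize}
The induction has a bounded number of steps, since $e_t$ increases to $1/\beta>1$. We have $n_0>0$ whp by (P2), and the first $t\ge1$ with $e_t>1$ is the right side of Eq.~(\ref{tau}). So these statements prove the theorem. Note that (P3) at $t=1$ follows from (P2) at $t=0$ and $t=1$, because $f_0<f_1$.

\subsection{Removal of one neuron}
Fix a site $i$. Let $\hat\sigma^s$ be the trajectory from $\sigma^0$ of the network with neuron $i$ removed, and let $\hat m^s$ be its overlaps, normalized by $N$. Let $\mathcal F_i$ be generated by all the disorder except $(\xi_i^\mu)_{\mu>\ell}$ and row and column $i$ of $A$. Then $\hat\sigma^s$ is $\mathcal F_i$-measurable. The cavity field is
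\begin{equation}
\hat h^s_i=\sum_{j\ne i}J_{ij}\hat\sigma_j^s=\sum_{\mu\le\ell}\xi_i^\mu\hat m^s_\mu+\sum_{\mu>\ell}\xi_i^\mu\hat m_\mu^s+k\sum_{j\ne i}A_{ij}\hat\sigma_j^s .
\label{cav}
\end{equation}

On $\mathcal M$, neuron $i$ contributes at most $\omega/4$ to any field. Induction on time gives two facts.
\begin{itemize}
\item If the full trajectory is $\omega$-robust up to $t$, the cavity trajectory is $(\omega/2)$-robust up to $t$.
\item If the cavity trajectory is $(\omega/2)$-robust up to $t$, the two trajectories agree off site $i$ up to time $t+1$. In particular $\hat h_i^s=h_i(\sigma^s)$ for $s\le t+1$.
\end{itemize}

For the step at time $t$, let $\eta\to0$ slowly with $N$, and let $\mathcal R_i\in\mathcal F_i$ be the event that the following conditions hold.
\begin{itemize}
\item[(R1)] For $s\le t$ and $\mu\le\ell$, $\hat m_\mu^s$ is within $\eta$ of $m_0\gamma$ if $s=0$, and of $\gamma$ if $s\ge1$. Moreover $\sum_{\mu>\ell}(\hat m_\mu^s)^2\le\eta/L$.
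\item[(R2)] If $t\ge2$, then $\nu=d(\hat\sigma^t,\hat\sigma^{t-1})/N$ lies between $N^{-e_{t-1}-\eta}$ and $N^{-e_{t-1}+\eta}$, and $|\hat m^t-\hat m^{t-1}|^2\le8\nu$.
\end{itemize}
By the induction hypothesis, whp $\mathcal R_i$ holds for all $i$ simultaneously, and $\hat h_i^s=h_i(\sigma^s)$ for all $i$ and all $s\le t$.

To check (R1), note that the overlaps of $\sigma^0$ and $\zeta$ with the first $\ell$ patterns obey the law of large numbers. For each of these two states, the sum of the other squared overlaps has mean at most $\alpha=o(1/L)$. On $\mathcal A$ we have $|m(\sigma)-m(\sigma')|^2\le8d(\sigma,\sigma')/N$. With (P2) at earlier times, this transfers the estimates from $\zeta$ to $\sigma^s$. Removing one site changes the overlap vector by at most $\sqrt p/N$. Condition (R2) follows from (P3) at time $t-1$ and the same norm bound.

\subsection{Probabilities at a single site}
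Condition on $\mathcal F_i$ and assume $\mathcal R_i$. Write $\Prob_i$ for the conditional probability. Call $i$ \emph{weak} if $|\sum_{\mu\le\ell}\xi_i^\mu|=1$. Whp at least half of the sites are weak.

Multiplied by $\zeta_i$, the first term of Eq.~(\ref{cav}) is at least $m_0\gamma-o(1)$ for $s=0$ and at least $\gamma-o(1)$ for $s\ge1$, with equality at weak sites. By (R1) and Hoeffding's inequality, the second term is $o(1)$, except with a probability smaller than any power of $N$. The third term is an independent Gaussian of variance $k^2(1-1/N)$. Since $k^2=b/L$, for $s\le t$,
\begin{align}
\Prob_i(\zeta_i\hat h_i^s<0)&\le N^{-f_s+o(1)},\quad\text{with equality at weak sites},\label{p1}\\
\Prob_i(|\hat h_i^s|\le x)&\le x\,N^{-f_s+o(1)}\qquad\text{for }1/N\le x=o(1).\label{p2}
\end{align}
For $t\ge2$ we claim further that
\begin{equation}
\Prob_i(\hat h_i^t\hat h_i^{t-1}<0)\le N^{-e_t+o(1)},\quad\text{with equality at weak sites}.
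\label{p3}
\end{equation}

Let $\Delta=\hat h_i^t-\hat h_i^{t-1}$. By (R2), the three terms of $\Delta$ are a known number of modulus at most $2\ell\nu$, a sum of signs with variance at most $8\nu$, and a Gaussian of variance $4k^2\nu$. So $|\Delta|\le L\sqrt\nu$, except with a probability smaller than any power of $N$. A change of sign requires $|\hat h_i^{t-1}|\le|\Delta|$. Equation~(\ref{p2}) now gives the upper bound in Eq.~(\ref{p3}).

For the lower bound, condition also on $\xi_i$, chosen so that the second term of $\hat h_i^{t-1}$ is $o(1)$. The pair $(\hat h_i^{t-1},\Delta)$ is then Gaussian with covariance $-2k^2\nu$. Given $\hat h_i^{t-1}=y$, the variable $\Delta$ has standard deviation $[2+o(1)]k\sqrt\nu$ and mean $\Delta_0+O(\nu)y$, where $\Delta_0$ does not depend on $y$.

If $\Delta_0\le0$, every $y\in(0,k\sqrt\nu)$ leads to a change of sign with probability bounded away from zero. If $\Delta_0>0$, the same is true of every $y\in(-k\sqrt\nu,0)$. At a weak site the density of $\hat h_i^{t-1}$ on these intervals is $N^{-1/2\beta+o(1)}$. This proves Eq.~(\ref{p3}).

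\subsection{Numbers of sites}
Whp every site satisfies $\mathcal R_i$ and has its true fields equal to its cavity fields up to time $t$. We may therefore apply Markov's inequality to the number of sites at which $\mathcal R_i$ and a given event for the cavity fields both occur. By Eq.~(\ref{p2}), the expected number with $|\hat h_i^t|\le\omega$ is at most $N^{1/2-f_t+o(1)}\to0$. This proves (P1). In the same way, Eqs.~(\ref{p1}) and (\ref{p3}) give the upper bounds in (P2) and (P3), including $n_t=0$ for $e_t>1$.

It remains to prove the lower bounds. For $t=0$, let $E_i$ be the event $\zeta_ih_i(\sigma^0)<0$ and put $e=f_0$. For $t\ge2$, let $E_i$ be the event $h_i(\sigma^t)h_i(\sigma^{t-1})<0$ and put $e=e_t$. Assume $e<1$. Let $\hat E_i$ be the corresponding event for the cavity fields. Let $W$ be the number of sites at which $E_i$ occurs, and let $W_i$ be the same count in the network without neuron $i$.

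Fix $0<\varepsilon<1-e$ and put $M=N^{1-e-\varepsilon}$. Let $Q_i\in\mathcal F_i$ be the event that $i$ is weak, $\mathcal R_i$ holds, the cavity trajectory is $(\omega/2)$-robust up to $t$, and $W_i\le M$. On $Q_i\cap\hat E_i\cap\mathcal M$, the event $E_i$ occurs and $W=W_i+1\le M+1$. By the equality cases of Eqs.~(\ref{p1}) and (\ref{p3}),
\[
N^{-e+o(1)}\sum_i\Prob(Q_i)\le\sum_i\Prob(Q_i\cap\hat E_i)\le\E[W;\,W\le M+1]+N\Prob(\mathcal M^c)\le M+2 .
\]
On the other hand, we have already proved (P1) at time $t$. So, outside an event of probability $o(1)$, $W\le M$ implies $Q_i$ for every weak site. Hence
\[
\sum_i\Prob(Q_i)\ge\frac N2\left[\Prob(W\le M)-o(1)\right].
\]
Combining the two inequalities gives $\Prob(W\le M)\le N^{-\varepsilon+o(1)}+o(1)\to0$. This proves the lower bounds in (P2) and (P3) and completes the induction. \qed

\end{document}
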